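\documentclass[12pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prob}{Problem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{On $B_{h}[1]$-sets which are bases of order $h+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $h \ge 2$. A subset of an abelian group is a $B_{h}[1]$-set if its
sums of $h$ terms are all different, and it is a basis of order $k$ if its sums of
$k$ terms cover the group. Kiss and S\'andor asked for the least order of an
asymptotic basis of the positive integers which is a $B_{h}[1]$-set, and showed that
it is at most $2h$. We solve the corresponding problem in every large cyclic group,
and more generally in every finite abelian group $G$ of rank at most $c(h)\log|G|$:
the least order is $h+1$. We also reach order $h+1$ in two relaxed forms of the
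problem for the integers. In particular, there are $2h$ sets of positive integers,
each a $B_{h}[1]$-set, such that every large integer is a sum of $h+1$ terms from one
of them.
\end{abstract}

\section{Introduction}

Let $h, k \ge 2$ be integers and let $A$ be a subset of an abelian group $G$. We write
$kA$ for the set of all sums of $k$ not necessarily distinct elements of $A$. We call
$A$ a $B_{h}[g]$-set if for every $n \in G$ the equation
\[
a_{1} + a_{2} + \dots + a_{h} = n, \qquad a_{1}, \dots, a_{h} \in A,
\]
has at most $g$ solutions, up to the order of the terms. The $B_{2}[1]$-sets are the
Sidon sets. The set $A$ is a basis of order $k$ if $kA = G$. A set $A$ of positive
integers is an asymptotic basis of order $k$ if $kA$ contains all large integers.

The question of how far these two properties can be combined goes back to Erd\H{o}s,
S\'ark\"ozy and S\'os \cite{ESS}, who asked for a Sidon asymptotic basis of order $3$.
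Order $7$ was reached by Deshouillers and Plagne \cite{DP}, order $5$ by Kiss
\cite{Ki}, and order $4$ by Cilleruelo \cite{Ci2} and by Kiss, Rozgonyi and S\'andor
\cite{KRS}. Cilleruelo \cite{Ci2} also settled the modular version: every large cyclic
group $\mathbb{Z}_{N}$ has a Sidon basis of order $3$. The original question was
answered by Pilatte \cite{Pi}, and Niu \cite{Ni} has refined his theorem.

For general $h$, Kiss and S\'andor found $B_{h}[1]$-sets which are asymptotic bases of
order $2h+1$ in \cite{KS1} and of order $2h$ in \cite{KS2}. Pilatte \cite{Pi} remarks
that his method should give $2h-1$. On the other side, the order must exceed $h$. Two
problems are posed in \cite{KS2}. The first asks for the least possible order, and the
second asks for the least $g$ such that a $B_{h}[g]$-set can be an asymptotic basis of
order $h+1$.

We solve the modular versions of both problems for every $h$. The answers are $h+1$ and
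$g = 1$.

\begin{thm}
For every $h \ge 2$ there is a constant $c = c(h) > 0$ with the following property. If
$G$ is a nontrivial finite abelian group which can be generated by at most
$c\log|G|$ elements, then $G$ contains a $B_{h}[1]$-set which is a basis of order
$h+1$, and it contains no $B_{h}[1]$-set which is a basis of smaller order.
\end{thm}

The theorem applies to $\mathbb{Z}_{N}$ for all $N \ge e^{1/c}$, and to every
nontrivial finite abelian group whose order has no prime factor below $e^{1/c}$. Its
hypothesis is best possible apart from the value of $c$, because
$\mathbb{Z}_{2}^{r}$ has no $B_{h}[1]$-set with two elements.

The method also gives infinite sets of integers, again with order $h+1$.

\begin{thm}
For every $h \ge 2$ there are $B_{h}[1]$-sets $A_{1}, \dots, A_{2h}$ of positive
integers such that every large integer is the sum of $h+1$ distinct terms from one of
these sets. Each of the sets $(h+1)A_{i}$ has upper asymptotic density $1$ and positive
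lower logarithmic density.
\end{thm}

If negative terms are allowed, then a single set is enough. This is easy when the terms
may be arbitrarily large. The point of the next theorem is that they can be bounded by
a power of $|n|$ which does not depend on $h$.

\begin{thm}
For every $h \ge 2$ there is a $B_{h}[1]$-set $A \subset \mathbb{Z}$ such that every
integer $n$ is the sum of $h+1$ distinct terms from $A$. If $|n|$ is large, these terms
can be chosen from the interval $[-n^{2}, n^{2}]$.
\end{thm}

We stress that these results do not settle the problems of \cite{KS2} for a single set
of positive integers, and they do not lower the known order in that setting. An
asymptotic basis of order $h+1$ has at least a constant times $x^{1/(h+1)}$ elements up
to $x$. The infinite $B_{h}[1]$-sets of Cilleruelo \cite{Ci1}, which extend the Sidon
set of Ruzsa \cite{Ru1}, have exponent $\sqrt{(h-1)^{2}+1}-(h-1)$, and this is less
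than $1/(h+1)$ when $h \ge 3$. Theorems 2 and 3 suggest two ways to approach the
remaining case.

\begin{prob}
Can the number of sets in Theorem 2 be bounded independently of $h$?
\end{prob}

\begin{prob}
Can $n^{2}$ be replaced by $|n|^{1+o(1)}$ in Theorem 3 for every $h$?
\end{prob}

Our starting point is a variant of the construction of Bose and Chowla \cite{BC}, the
set of monic linear polynomials modulo a polynomial $Q$ of degree $h$ over a finite
field. Katz \cite{Ka} and Cohen \cite{Co} studied the products of such polynomials and
showed that over a large field $h+2$ factors are enough to represent every invertible
residue class. We need $h+1$ factors. We get this by taking $Q$ with $h$ distinct roots
in the ground field, which allows us to use a standard fact about completely split
places. The resulting set is then lifted at random. Random lifts of a modular Sidon set
were used by Ruzsa \cite{Ru2}. Writing discrete logarithms as the digits of an integer
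is due to Cilleruelo \cite{Ci1}, and Pilatte \cite{Pi} added random digits to obtain a
basis. In those two constructions the list of logarithms of an element has to be cut
off. We work in a tower of quadratic extensions, where the list ends with zeros by
itself.

The next section lists the results which we use without proof.

\section{Probabilistic and algebraic tools}

We write $\mathbb{P}$ for probability and $\mathbb{E}$ for expectation. The first two
lemmas can be found in \cite{AS}.

\begin{lem}[Chernoff]
If $Y$ is a sum of independent indicator variables and $\mathbb{E}(Y) \ge \mu > 0$,
then $\mathbb{P}(Y < \mu/2) \le e^{-\mu/8}$.
\end{lem}

\begin{lem}[Borel--Cantelli]
If the probabilities of a sequence of events have a finite sum, then almost surely only
finitely many of the events occur.
\end{lem}

We also need three facts on function fields of one variable over a finite field $F$.
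They are Corollary 3.9.7, Theorem 3.11.3 and Theorem 5.2.3 of \cite{St}. A place of
degree one is called rational.

\begin{lem}
Let $E$ be a function field of genus $g$ with full constant field $F$, and let
$q = |F|$.
\begin{itemize}
\item[(i)] If a rational place of $E$ splits completely in a finite separable extension
$E'/E$, then $F$ is the full constant field of the Galois closure of $E'/E$.
\item[(ii)] (Castelnuovo) If $E$ is the compositum of two function fields $E_{1}$,
$E_{2}$ over $F$, of genus $g_{1}$, $g_{2}$, and $n_{i} = [E:E_{i}]$, then
$g \le n_{1}g_{1} + n_{2}g_{2} + (n_{1}-1)(n_{2}-1)$.
\item[(iii)] (Hasse--Weil) $E$ has at least $q + 1 - 2g\sqrt{q}$ rational places.
\end{itemize}
\end{lem}

\section{An auxiliary tool}

From now on $h \ge 2$ is fixed and
\[
k = h+1.
\]
The constants implied by $O$, $\ll$ and $\gg$ may depend on $h$. All three theorems rest
on the following lemma. It is essential that part (ii) holds for every $w$, with no
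exceptional set.

\begin{lem}
Let $F$ be a field with $q$ elements and let $\alpha_{1}, \dots, \alpha_{h} \in F$ be
distinct. For $x \in F \setminus \{\alpha_{1}, \dots, \alpha_{h}\}$ put
\[
\gamma(x) = (\alpha_{1}-x, \dots, \alpha_{h}-x) \in (F^{*})^{h}.
\]
\begin{itemize}
\item[(i)] If $\gamma(x_{1})\cdots\gamma(x_{h}) = \gamma(y_{1})\cdots\gamma(y_{h})$,
then $y_{1}, \dots, y_{h}$ is a permutation of $x_{1}, \dots, x_{h}$.
\item[(ii)] If $q$ is large enough in terms of $h$, then for every $w \in (F^{*})^{h}$
there are at least $q/(2\cdot k!)$ pairwise disjoint $k$-element sets
$T \subset F \setminus \{\alpha_{1}, \dots, \alpha_{h}\}$ with
$\prod_{x \in T}\gamma(x) = w$.
\end{itemize}
\end{lem}

\subsection{Proof of Lemma 4}

In (i), the monic polynomials $\prod_{i}(X-x_{i})$ and $\prod_{i}(X-y_{i})$ have degree
$h$ and agree at the $h$ points $\alpha_{1}, \dots, \alpha_{h}$. Hence they are equal.

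For (ii), let $w = (w_{1}, \dots, w_{h})$ and $Q(X) = \prod_{i}(X-\alpha_{i})$. Choose a
monic polynomial $P \in F[X]$ of degree $k$ with $P(\alpha_{i}) = w_{i}$ for all $i$.
Since $w_{i} \ne 0$, the polynomials $P$ and $Q$ are coprime. The polynomial
\[
V = P'Q - PQ'
\]
has degree at most $2h$, and it is not zero because
$V(\alpha_{1}) = -w_{1}Q'(\alpha_{1}) \ne 0$. We show that $P - \tau Q$ is a product of
distinct linear factors over $F$ for many $\tau \in F$.

Let $\xi$ be transcendental over $F$ and put $t = P(\xi)/Q(\xi)$. Then
$[F(\xi):F(t)] = k$, and the minimal polynomial of $\xi$ over $F(t)$ is the monic
polynomial $P(X) - tQ(X)$. Its derivative at $\xi$ equals $V(\xi)/Q(\xi) \ne 0$, so the
extension is separable. Let $\xi_{1}, \dots, \xi_{k}$ be the conjugates of $\xi$, and let
$L = F(\xi_{1}, \dots, \xi_{k})$ be the Galois closure. We have $[L:F(t)] \le k!$.

The function $t$ has $k$ distinct poles in $F(\xi)$, namely
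$\xi = \alpha_{1}, \dots, \alpha_{h}, \infty$. In other words, the rational place
$t = \infty$ of $F(t)$ splits completely in $F(\xi)$, whatever $w$ is. By Lemma 3 (i),
the full constant field of $L$ is $F$.

Each field $F(\xi_{i})$ has genus $0$ and index at most $k!$ in $L$. Adjoining
$\xi_{2}, \dots, \xi_{k}$ to $F(\xi_{1})$ one at a time and applying Lemma 3 (ii), we see
that the genus of $L$ is bounded in terms of $h$. By Lemma 3 (iii), $L$ has at least
$q - O(\sqrt{q})$ rational places. At most $k!$ of them lie over any given place of
$F(t)$. Hence for at least $q/k! - O(\sqrt{q})$ values $\tau \in F$ there is a rational
place of $L$ over $t = \tau$. The $\xi_{i}$ are integral over $F[t]$, so they are regular
at such a place, and their residues $x_{i}$ belong to $F$. Reducing the identity
$P(X) - tQ(X) = \prod_{i}(X-\xi_{i})$ we get
\begin{equation}\label{split}
P(X) - \tau Q(X) = (X-x_{1})\cdots(X-x_{k}).
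\end{equation}

At $X = \alpha_{j}$ the left side of \eqref{split} equals $w_{j} \ne 0$. Thus no $x_{i}$
is among the $\alpha_{j}$, and $\gamma(x_{1})\cdots\gamma(x_{k}) = w$. Since
$\tau = P(x_{i})/Q(x_{i})$, different values of $\tau$ give disjoint sets of roots. A
multiple root of \eqref{split} is a root of $V$, so at most $2h$ values of $\tau$ give a
multiple root. This leaves at least $q/k! - O(\sqrt{q})$ sets with the required
properties, and (ii) follows. \qed

\section{Proof of Theorem 1}

\subsection{Outline of the proof}

Lemma 4 gives a $B_{h}[1]$-set which is a basis of order $k$ in $\mathbb{Z}_{q-1}^{h}$.
We transfer it first to $\mathbb{Z}_{N}$ and then to $G$. In both steps we lift the set
to a box in a lattice and reduce it again by new moduli. The box is so small that sums of
$h$ terms do not wrap around, and so large that sums of $h+1$ terms meet every residue
class.

We say that an element has $R$ disjoint representations in a set $S$ if it is the sum of
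each of at least $R$ pairwise disjoint $k$-element subsets of $S$. In this section
$M = 4k^{2}$.

\begin{lem}
Let $J$ and $K$ be finite abelian groups, and let $S \subset J$ be a $B_{h}[1]$-set in
which every element of $J$ has $R$ disjoint representations. Let $b_{1}, \dots, b_{s}$ be
positive integers and let $\psi: \mathbb{Z}^{s} \to J$ be a homomorphism which maps the
box $D = \prod_{i}[0, b_{i})$ bijectively onto $J$. Assume that
\begin{equation}\label{mu}
\mu := \frac{R}{M^{sk}|K|} > 8\log\big((kM)^{s}|J||K|\big).
\end{equation}
Then there is a $B_{h}[1]$-set $A \subset K \times \prod_{i}[0, Mb_{i})$ in the group
$K \times \mathbb{Z}^{s}$ such that every $(\kappa, n) \in K \times \mathbb{Z}^{s}$ with
\begin{equation}\label{range}
k^{2}b_{i} \le n_{i} \le (kM - k^{2})b_{i} \qquad (1 \le i \le s)
\end{equation}
has $\mu/2$ disjoint representations in $A$.
\end{lem}

By the choice of $M$, the interval in \eqref{range} has length $(h+\frac{1}{2})Mb_{i}$,
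whereas the $i$-th coordinate of a sum of $h$ terms from $A$ lies in $[0, hMb_{i})$. The
first application of Lemma 5 gives the cyclic case.

\begin{lem}
There is a constant $c_{1} = c_{1}(h) > 0$ such that for every large $N$ the group
$\mathbb{Z}_{N}$ contains a $B_{h}[1]$-set in which every element of $\mathbb{Z}_{N}$ has
$c_{1}N^{1/h}$ disjoint representations.
\end{lem}

The lower bound for the order comes from a familiar counting argument.

\begin{lem}
If a finite abelian group $G$ contains a $B_{h}[1]$-set which is a basis of order at most
$h$, then $|G|$ is bounded in terms of $h$.
\end{lem}

We now deduce Theorem 1 from these lemmas. Write
$G = \mathbb{Z}_{m_{1}} \times \dots \times \mathbb{Z}_{m_{r}}$ with
$1 \le r \le c\log|G|$. Then $|G| \ge e^{1/c}$, so by taking $c$ small we may assume that
$|G|$ is large. By Lemma 7 it only remains to construct the basis.

Put $m_{0} = 2h^{2}M$. Number the factors so that $m_{i} \ge m_{0}$ exactly for
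$1 \le i \le s$, and let $K$ be the product of the other factors. For $1 \le i \le s$ let
$b_{i} = \lfloor m_{i}/(hM) \rfloor$. Since $b_{i} \ge 2h$, we have
\begin{equation}\label{moduli}
hMb_{i} \le m_{i} < hM(b_{i}+1) \le \Big(h+\frac{1}{2}\Big)Mb_{i}.
\end{equation}
Let $N = b_{1}\cdots b_{s}$. Then $|K| \le m_{0}^{r}$ and $N \ge |G|m_{0}^{-r}$. If $c$ is
small, then $N \ge |G|^{1/2}$. In particular $s \ge 1$, and $N$ is large enough for Lemma
6.

We apply Lemma 5 to $J = \mathbb{Z}_{N}$, with the set $S$ given by Lemma 6 and with
\[
\psi(z) = z_{1} + b_{1}z_{2} + b_{1}b_{2}z_{3} + \dots + b_{1}\cdots b_{s-1}z_{s}
\pmod{N}.
\]
This map is a bijection from $D$ to $\mathbb{Z}_{N}$. For small $c$ we have
\[
\mu \ge c_{1}|G|^{1/h}(m_{0}^{2}M^{k})^{-r} \ge c_{1}|G|^{1/(2h)},
\]
while the right side of \eqref{mu} is $O(\log|G|)$. So \eqref{mu} holds, and we obtain a
set $A \subset K \times \mathbb{Z}^{s}$.

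Map $A$ to $G$ by reducing the $i$-th coordinate modulo $m_{i}$. By the first inequality
in \eqref{moduli}, the reduction is injective on $hA$. Hence the image of $A$ is a
$B_{h}[1]$-set. By the other inequalities, the interval \eqref{range} meets every residue
class modulo $m_{i}$. Hence the image of $A$ is a basis of order $k$. This proves Theorem
1, subject to Lemmas 5--7.

\subsection{Proof of Lemma 5}

The homomorphism $\psi$ maps every translate of $D$ bijectively onto $J$. Therefore every
element of $J$ has exactly $M^{s}$ preimages in the box $B = \prod_{i}[0, Mb_{i})$. For
each $y \in S$ choose independently and uniformly an element
\[
a(y) \in K \times (B \cap \psi^{-1}(y)),
\]
and let $A = \{a(y): y \in S\}$. The homomorphism $(\kappa, z) \mapsto \psi(z)$ maps $A$
bijectively onto $S$, so $A$ is always a $B_{h}[1]$-set.

Fix $(\kappa, n)$ satisfying \eqref{range}, and let $y_{1}, \dots, y_{k} \in S$ be
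distinct elements with sum $\psi(n)$. We claim that they have preimages in $B$ with sum
$n$. Let $v \in \mathbb{Z}^{s}$ have coordinates $v_{i} = \lfloor n_{i}/k \rfloor$, so that
\[
kb_{i} \le v_{i} \le (M-k)b_{i}, \qquad kv_{i} \le n_{i} \le kv_{i} + h.
\]
For $1 \le j \le h$ let $z^{(j)}$ be the preimage of $y_{j}$ in $v + D \subset B$, and put
$z^{(k)} = n - z^{(1)} - \dots - z^{(h)}$. Then $\psi(z^{(k)}) = y_{k}$ and
\[
0 \le v_{i} - hb_{i} \le z^{(k)}_{i} \le v_{i} + h < Mb_{i},
\]
which proves the claim. The components in $K$ are uniform and independent of those in
$B$. It follows that
\[
\mathbb{P}\big(a(y_{1}) + \dots + a(y_{k}) = (\kappa, n)\big) \ge \frac{1}{M^{sk}|K|}.
\]

There are at least $R$ pairwise disjoint choices of $\{y_{1}, \dots, y_{k}\}$, and the
corresponding events are independent. By Lemma 1, the probability that fewer than $\mu/2$
of them occur is at most $e^{-\mu/8}$. Since $|J| = b_{1}\cdots b_{s}$, there are at most
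$(kM)^{s}|J||K|$ pairs $(\kappa, n)$ to consider. By \eqref{mu}, with positive probability
each of them has $\mu/2$ disjoint representations. \qed

\subsection{Proof of Lemma 6}

If $N$ is large, then by the prime number theorem there is a prime $q$ such that
$m = hM(q-1)$ satisfies
\[
m^{h} \le N \le \Big(1 + \frac{1}{2h}\Big)m^{h}.
\]
Let $F$ be the field with $q$ elements, and identify $(F^{*})^{h}$ with
$J = \mathbb{Z}_{q-1}^{h}$. By Lemma 4, the image $S$ of the injective map $\gamma$ is a
$B_{h}[1]$-set in which every element of $J$ has $q/(2\cdot k!)$ disjoint
representations. We apply Lemma 5 with $K$ trivial, $s = h$, all $b_{i} = q-1$, and with
reduction modulo $q-1$ as $\psi$. Here $\mu \gg q \gg N^{1/h}$, so \eqref{mu} holds for
large $N$. We obtain a set $A \subset [0, M(q-1))^{h}$.

Consider the homomorphism
\[
\varphi(z) = z_{1} + z_{2}m + \dots + z_{h}m^{h-1}.
\]
Both $A$ and $hA$ lie in $[0, m)^{h}$, which $\varphi$ maps injectively into $[0, N)$.
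Hence $\varphi(A)$ is a $B_{h}[1]$-set modulo $N$, and disjoint representations remain
disjoint. The interval in \eqref{range} has length $(1+\frac{1}{2h})m$. Let each of the
first $h-1$ coordinates of $n$ run through $m$ consecutive integers of this interval, and
let the last coordinate run through the whole interval. Then $\varphi(n)$ runs through at
least $(1+\frac{1}{2h})m^{h} \ge N$ consecutive integers. Thus every residue class has
$\mu/2 \gg N^{1/h}$ disjoint representations. \qed

\subsection{Proof of Lemma 7}

Let $A$ be such a set and let $a = |A|$. In a group, a basis of order at most $h$ is also
a basis of order $h$, so $|G| = \binom{a+h-1}{h}$. Consider the elements
\[
x_{1} + \dots + x_{h-1} - y, \qquad y \in A, \quad x_{1}, \dots, x_{h-1} \in A \setminus \{y\}.
\]
If $\sum x_{i} - y = \sum x_{i}' - y'$, then the multisets
$\{x_{1}, \dots, x_{h-1}, y'\}$ and $\{x_{1}', \dots, x_{h-1}', y\}$ are equal. This forces
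$y = y'$, and then the $x_{i}'$ are a permutation of the $x_{i}$. Consequently
\[
a\binom{a+h-3}{h-1} \le \binom{a+h-1}{h}.
\]
The ratio of the left side to the right side tends to $h$ as $a \to \infty$. So $a$ is
bounded, and so is $|G|$. \qed

\section{Proof of Theorems 2 and 3}

\subsection{Outline of the proof}

Both theorems come from one random construction, with different parameters. Let
$f \ge h$ be an integer, let $q_{j} = 2^{f2^{j}}$, and let
$F_{0} \subset F_{1} \subset \cdots$ be fields with $|F_{j}| = q_{j}$. Choose distinct
$\alpha_{1}, \dots, \alpha_{h} \in F_{0}$. They define the map $\gamma$ of Lemma 4 on all
these fields at once.

Put $u_{0} = q_{0}-1$ and $u_{l} = q_{l-1}+1$ for $l \ge 1$. Then
$u_{0}u_{1}\cdots u_{j} = q_{j}-1$. The $u_{l}$ are pairwise coprime, because $q_{l-1}-1$
and $q_{l-1}+1$ are consecutive odd numbers. Fix an element $\zeta_{l} \in F_{l}^{*}$ of
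order $u_{l}$. For $i = hl + r$ with $l \ge 0$ and $1 \le r \le h$, put $b_{i} = u_{l}$,
and let $g_{i}$ be the $h$-tuple with $\zeta_{l}$ in position $r$ and $1$ elsewhere. With
$s_{j} = h(j+1)$, the group $(F_{j}^{*})^{h}$ is the direct product of the cyclic groups
generated by $g_{1}, \dots, g_{s_{j}}$, and $g_{i}$ has order $b_{i}$. Thus for $j \ge 1$
and $x \in X_{j} := F_{j} \setminus F_{j-1}$ we can write uniquely
\[
\gamma(x) = \prod_{i=1}^{s_{j}} g_{i}^{d_{i}(x)}, \qquad 0 \le d_{i}(x) < b_{i}.
\]

The parameters of the construction are a shift $\sigma \in \{0, 2\}$ and integers
$M_{i} \ge 2h+1$ for $i \ge 1$. Put
\[
m_{i} = h(M_{i}+1)b_{i}, \qquad W_{0} = 1, \qquad W_{i} = m_{1}\cdots m_{i}.
\]
For $j \ge 1$, $x \in X_{j}$ and $i \le s_{j}$, let $\lambda_{i}(x)$ be independent random
variables chosen as follows. With probability $1/3$ we take $0$, with probability $1/3$
we take $M_{i}$, and with probability $1/3$ we take a uniform element of
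$\{0, \dots, M_{i}\}$. Define
\[
z_{i}(x) = d_{i}(x) + (\lambda_{i}(x)-\sigma)b_{i} \quad (i \le s_{j}), \qquad
z_{i}(x) = 0 \quad (i > s_{j}),
\]
and
\[
a(x) = \sum_{i \ge 1} z_{i}(x)W_{i-1}, \qquad A = \bigcup_{j \ge 1} a(X_{j}).
\]

\begin{lem}
For every choice of the $\lambda_{i}(x)$, the map $x \mapsto a(x)$ is injective and $A$ is
a $B_{h}[1]$-set.
\end{lem}

\begin{lem}
Assume that for some $\theta < 1$ we have
$\prod_{i \le s_{j}}(M_{i}+1) \le q_{j}^{\theta+o(1)}$ as $j \to \infty$, and put
\[
L_{j} = k(1-\sigma)\sum_{i=1}^{s_{j}} b_{i}W_{i-1}.
\]
Then almost surely, for all large $j$, every integer in $[L_{j}, L_{j}+W_{s_{j}})$ is the
sum of $k$ distinct elements of $a(X_{j})$.
\end{lem}

We will use several times that $s_{j} = O(\log\log q_{j})$, so that
$C^{s_{j}} = q_{j}^{o(1)}$ for every fixed $C > 0$.

\bigskip
\noindent\textbf{Deduction of Theorem 2.} By the binomial theorem, for $h \ge 2$,
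\[
\Big(1+\frac{1}{2h+1}\Big)^{2h} \ge 1 + \frac{2h}{2h+1} + \frac{h(2h-1)}{(2h+1)^{2}} > 2.
\]
So we can fix $\rho$ with $2^{1/(2h)} < \rho < (h+1)/(h+\frac{1}{2})$, and then
$0 < \theta < 1$ with $\rho(h+\frac{1}{2}) < h+\theta$. Take $\sigma = 0$ and
\[
M_{i} =
\begin{cases}
2h+1+\lfloor b_{i}^{\theta} \rfloor & \text{if } h \mid i,\\
2h+1 & \text{otherwise.}
\end{cases}
\]
All $z_{i}(x)$ are nonnegative. They are not all zero, since the coordinates of
$\gamma(x)$ are distinct. Hence $A$ consists of positive integers.

We have $\prod_{i \le s_{j}}(M_{i}+1) = q_{j}^{\theta+o(1)}$ and
$W_{s_{j}} = q_{j}^{h+\theta+o(1)}$. The terms of the sum defining $L_{j}$ increase with
$i$, and $M_{s_{j}} = q_{j}^{\theta/2+o(1)}$. Therefore
\[
0 < L_{j} \le ks_{j}\frac{W_{s_{j}}}{h(M_{s_{j}}+1)} = q_{j}^{h+\theta/2+o(1)}.
\]
Put $Y_{j} = q_{j}^{h+1/2}$. By Lemmas 8 and 9 there is a $B_{h}[1]$-set $A = A^{(f)}$ such
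that, for all large $j$, every integer in $[Y_{j}, Y_{j}^{\rho}]$ is the sum of $k$
distinct elements of $A$. In particular $kA$ has upper density $1$. Moreover
$Y_{j+1} = Y_{j}^{2}$, so for $Y_{j}^{\rho} \le y < Y_{j+1}^{\rho}$ we have
\[
\sum_{n \in kA,\ n \le y}\frac{1}{n} \ge (\rho-1)\log Y_{j} - O(1)
\ge \frac{\rho-1}{2\rho}\log y - O(1).
\]
Thus $kA$ has positive lower logarithmic density.

Finally we vary $f$. The condition $n \in [Y_{j}, Y_{j}^{\rho}]$ means that
\begin{equation}\label{scales}
f2^{j} \le \frac{\log_{2}n}{h+1/2} \le \rho f2^{j}.
\end{equation}
Take a large integer $f_{1}$ and put $f_{i} = \lfloor 2^{(i-1)/(2h)}f_{1} \rfloor$ for
$1 \le i \le 2h+1$. Then $f_{2h+1} = 2f_{1}$, and $f_{i+1} \le \rho f_{i}$ for $i \le 2h$.
Hence the intervals $[f_{i}2^{j}, \rho f_{i}2^{j}]$ with $1 \le i \le 2h$ cover
$[f_{1}2^{j}, f_{1}2^{j+1}]$. So every large $n$ satisfies \eqref{scales} for some large
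$j$ and some $f \in \{f_{1}, \dots, f_{2h}\}$. The sets $A_{i} = A^{(f_{i})}$ have all the
properties stated in Theorem 2.

\bigskip
\noindent\textbf{Deduction of Theorem 3.} Take $f = h$, $\sigma = 2$ and $M_{i} = 2h+1$
for all $i$. The hypothesis of Lemma 9 holds with $\theta = 0$. Now $m_{i} = 2hkb_{i}$, so
\[
L_{j} = -\frac{1}{2h}\sum_{i=1}^{s_{j}}W_{i}, \qquad
W_{s_{j}} \le \sum_{i=1}^{s_{j}}W_{i} \le 2W_{s_{j}}.
\]
Hence $[L_{j}, L_{j}+W_{s_{j}})$ contains all $n$ with $|n| \le W_{s_{j}}/(2h)$. By Lemmas 8
and 9 we get a $B_{h}[1]$-set $A$ such that, for all large $j$, each such $n$ is the sum of
$k$ distinct elements of $a(X_{j})$. In particular every integer is represented.

Since $|z_{i}(x)| \le m_{i}/h$, we have $|a(x)| \le W_{s_{j}}$ for $x \in X_{j}$. Also
$W_{s_{j}} = (2hk)^{h(j+1)}(q_{j}-1)^{h}$, and therefore
\[
\frac{W_{s_{j}}}{W_{s_{j-1}}^{2}}
= (2hk)^{h(1-j)}\Big(\frac{q_{j-1}+1}{q_{j-1}-1}\Big)^{h} \longrightarrow 0.
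\]
Given $n$ with $|n|$ large, take the least $j$ with $|n| \le W_{s_{j}}/(2h)$. Then
$W_{s_{j-1}} < 2h|n|$, so the terms representing $n$ have absolute value at most
$W_{s_{j}} = o(n^{2})$. This gives Theorem 3.

It remains to prove Lemmas 8 and 9.

\subsection{Proof of Lemma 8}

For every $x$ and every $i$, the digit $z_{i}(x)$ lies in the interval
$[-\sigma b_{i}, (M_{i}+1-\sigma)b_{i})$, which has length $m_{i}/h$. This includes the
digits that were defined to be $0$. Assume that
\[
a(x_{1}) + \dots + a(x_{h}) = a(y_{1}) + \dots + a(y_{h}),
\]
and put $\Delta_{i} = \sum_{r=1}^{h}(z_{i}(x_{r}) - z_{i}(y_{r}))$. Then
$|\Delta_{i}| < m_{i}$ and $\sum_{i}\Delta_{i}W_{i-1} = 0$. If $i$ were the least index with
$\Delta_{i} \ne 0$, this equation would give $m_{i} \mid \Delta_{i}$, which is impossible.
So all $\Delta_{i}$ vanish.

Since $g_{i}$ has order $b_{i}$, we have $\gamma(x) = \prod_{i \ge 1}g_{i}^{z_{i}(x)}$ for
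every $x$, whichever $X_{j}$ contains it. Hence
$\gamma(x_{1})\cdots\gamma(x_{h}) = \gamma(y_{1})\cdots\gamma(y_{h})$. We apply Lemma 4 (i)
in a field $F_{j}$ containing all the $x_{r}$ and $y_{r}$, and find that the $y_{r}$ are a
permutation of the $x_{r}$. This shows that $A$ is a $B_{h}[1]$-set. The case
$x_{1} = \dots = x_{h}$, $y_{1} = \dots = y_{h}$ shows that $a$ is injective. \qed

\subsection{Proof of Lemma 9}

Let $j$ be large, write $s = s_{j}$, and fix an integer $n \in [L_{j}, L_{j}+W_{s})$.
Expanding $n - L_{j}$ in the mixed radix $m_{1}, \dots, m_{s}$, we get
\[
n = \sum_{i=1}^{s}n_{i}W_{i-1}, \qquad
k(1-\sigma)b_{i} \le n_{i} < k(1-\sigma)b_{i} + m_{i}.
\]
The assumption $M_{i} \ge 2h+1$ is equivalent to $h(M_{i}+1) \le k(M_{i}-1)$. Hence
\begin{equation}\label{digits}
k(1-\sigma)b_{i} \le n_{i} \le k(M_{i}-\sigma)b_{i}.
\end{equation}

Apply Lemma 4 (ii) in $F_{j}$ to $w = \prod_{i \le s}g_{i}^{n_{i}}$. At most
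$q_{j-1} = \sqrt{q_{j}}$ of the resulting disjoint sets meet $F_{j-1}$. Thus there are at
least $q_{j}/(3\cdot k!)$ pairwise disjoint $k$-element sets $T \subset X_{j}$ with
\[
\sum_{x \in T}d_{i}(x) \equiv n_{i} \pmod{b_{i}} \qquad (1 \le i \le s).
\]
For such a set $T$ the numbers
\[
\nu_{i} = k\sigma + \frac{1}{b_{i}}\Big(n_{i} - \sum_{x \in T}d_{i}(x)\Big)
\]
are integers, and $0 \le \nu_{i} \le kM_{i}$ by \eqref{digits}. If
$\sum_{x \in T}\lambda_{i}(x) = \nu_{i}$ for all $i \le s$, then
$\sum_{x \in T}z_{i}(x) = n_{i}$ for all $i \le s$, and so $\sum_{x \in T}a(x) = n$.

Write $\nu_{i} = pM_{i} + r$ with $0 \le p \le k-1$ and $0 \le r \le M_{i}$. The equality
$\sum_{x \in T}\lambda_{i}(x) = \nu_{i}$ holds when $p$ prescribed terms equal $M_{i}$, one
further term equals $r$, and the remaining terms are $0$. This has probability at least
$3^{-k}/(M_{i}+1)$. By independence,
\[
\mathbb{P}\Big(\sum_{x \in T}a(x) = n\Big) \ge \prod_{i=1}^{s}\frac{3^{-k}}{M_{i}+1}
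\ge q_{j}^{-\theta-o(1)}.
\]

These events are independent for disjoint sets $T$. So the probability that none of them
occurs is at most $\exp(-q_{j}^{1-\theta-o(1)})$, uniformly in $n$. The number of integers
$n$ under consideration is $W_{s} \le q_{j}^{h+1}$. Hence the probability that at least one
of them is not represented is at most
\[
q_{j}^{h+1}\exp\big(-q_{j}^{1-\theta-o(1)}\big).
\]
The sum of these bounds over $j$ converges, and Lemma 2 applies. The $k$ terms of each
representation are distinct by Lemma 8. This completes the proof. \qed

\end{document}
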